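\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\dbar}{{\mathchar'26\mkern-12mu d}}
\newcommand{\la}{\lessapprox}
\DeclareMathOperator{\supp}{supp}

\title[Backscattering determines a random potential]{Inverse backscattering for a single realization of a random potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $(\Delta-q+k^2)u=0$ in $\R^n$, where $q$ is a compactly supported Gaussian field whose covariance operator has principal symbol $\mu(x)|\xi|^{-m}$. Caro, Helin and Lassas showed for $n=m=3$ that the backscattering data of one realization determine $\mu$. We prove this for all $n\ge2$ and all $m>n-3$. We then show that, unless $\mu\equiv0$, the same data almost surely determine the realization $q$ itself. For $m\le n-2$, a range containing planar white noise, the equation is renormalized. Our formula for $\mu$ holds for any two distinct directions of incidence and observation, and in this form the condition $m>n-3$ is optimal.
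\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Inverse scattering theory seeks to identify a potential $q$ in $\R^n$, $n\ge2$, from the waves that it reflects. When $q$ has a complicated micro-structure, it is usually modelled as a sample of a random field, and one asks only for some parameters of its law. We show here that roughness can be turned to advantage: the waves used to find these parameters determine the sample itself.

The scattering problem is
\begin{equation}\label{eq:direct}
\left\{\begin{aligned}
&(\Delta-q+k^2)u=0\quad\text{in }\R^n,\\
&u=e^{ik\theta\cdot x}+u_{\rm sc},\qquad u_{\rm sc}\text{ outgoing}.
\end{aligned}\right.
\end{equation}
We normalize the far-field pattern as $u^\infty(k,\theta,\theta')=\int e^{-ik\theta'\cdot y}q(y)u(y)\,dy$, so that
\[
u_{\rm sc}(r\theta')=c_nk^{\frac{n-3}2}r^{-\frac{n-1}2}e^{ikr}\big(u^\infty(k,\theta,\theta')+o(1)\big),\qquad r\to\infty .
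\]
Our question is the following.
\begin{itemize}
\item[(Q)] \textsl{Suppose that $u^\infty(k,\theta,-\theta)$ is known for all $\theta\in\Sph$ and all large $k$, for one realization of $q$. How much of this realization is determined?}
\end{itemize}

We use the model of Caro, Helin and Lassas \cite{CHL}. The potential is a real, compactly supported Gaussian field with smooth mean, and its covariance is a pseudodifferential operator with principal symbol $\mu(x)|\xi|^{-m}$. Such a field is called \emph{microlocally isotropic of order $-m$}, and $\mu$ is its \emph{local strength} (Definition \ref{def:field}). Its realizations have almost $(m-n)/2$ derivatives.

If $m>n-2$, then \eqref{eq:direct} has its ordinary meaning for $u\in H^1_{\rm loc}$. For smaller $m$ a divergent term has to be removed. Fix a real radial $\rho\in C_0^\infty(\R^n)$ of integral one, let $q_\eps=\eps^{-n}\rho(\cdot/\eps)*q$, and put
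\begin{equation}\label{eq:counter}
c_\eps=0\quad\text{if }m>n-2,\qquad
c_\eps=\frac1{(2\pi)^n}\int\frac{\hat\rho(\eps\nu)^2\,d\nu}{(1+|\nu|^2)^{1+m/2}}\quad\text{if }m\le n-2,
\end{equation}
where $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. For $m>n-3$ and $k\ge k_0(\omega)$, the far-field patterns of $q_\eps+c_\eps\mu$ have a limit as $\eps\to0$ (Theorem \ref{thm:direct}). This limit is what we mean by $u^\infty$. For $m>n-2$ it is the ordinary far-field pattern of $q$.

We can now state the main result.

\begin{theorem}\label{thm:main}\sl
Let $n\ge2$. To every Gaussian microlocally isotropic field $q$ in $\R^n$ with $m>n-3$ and $\mu\not\equiv0$ one can attach an event $\Omega_q$ of probability one so that the following holds. Let $q,\tilde q$ be two such fields, $\omega\in\Omega_q$ and $\tilde\omega\in\Omega_{\tilde q}$. If
\[
u^\infty(k,\theta,-\theta;\omega)=\tilde u^\infty(k,\theta,-\theta;\tilde\omega)
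\]
for all $\theta\in\Sph$ and all sufficiently large $k$, then $m=\tilde m$, $\mu=\tilde\mu$ and $q(\omega)=\tilde q(\tilde\omega)$.
\end{theorem}

The two fields may coincide, so the backscattering map is injective on a set of full measure. They may also differ, so the law need not be known in advance. Nothing relates the support of $\mu$ to that of the mean. Hence any real $C_0^\infty$ potential becomes identifiable once it is perturbed by a rough noise of arbitrarily small amplitude and support.

If $\mu\equiv0$ were allowed, the statement would contain the deterministic inverse backscattering problem for smooth potentials. To our knowledge that problem is open, and we do not solve it. Nor do we exclude that an atypical potential has the same data as a typical one.

The first step towards Theorem \ref{thm:main} is to recover $\mu$. Following \cite{CHL}, consider the averages
\[
M_T(\tau,\theta,\theta')=\frac1T\int_T^{2T}k^m\,u^\infty(k,\theta,\theta')\,\overline{u^\infty(k+\tau,\theta,\theta')}\,dk .
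\]
Throughout the paper we write
\[
\gamma=\min\Big\{1,\frac{m-n+3}2\Big\}.
\]

\begin{theorem}\label{thm:strength}\sl
Let $n\ge2$ and let $q$ be a Gaussian microlocally isotropic field with $m>n-3$. Almost surely, for all $\tau\ge0$ and all $\theta\ne\theta'$ simultaneously,
\begin{equation}\label{eq:formula}
\lim_{T\to\infty}M_T(\tau,\theta,\theta')=|\theta-\theta'|^{-m}\,\hat\mu\big(\tau(\theta-\theta')\big).
\end{equation}
Locally uniformly, the error is $O(T^{-b})$ for every $b<\min\{\gamma,1/2\}$. In particular $M_T(\tau,\theta,-\theta)\to2^{-m}\hat\mu(2\tau\theta)$, and these limits on any dense set of pairs $(\tau,\theta)$ determine $\mu$.
\end{theorem}

The range of $m$ cannot be enlarged. We show in Appendix \ref{app:sharp} that, for any renormalization by real potentials supported in a fixed ball, \eqref{eq:formula} fails if $m<n-3$ and $\mu\not\equiv0$, and also if $m=n-3$ and $\int\mu$ is large. This obstruction concerns the formula for all pairs of directions. It does not decide whether backscattering data determine $\mu$ when $m\le n-3$.

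Both theorems rest on the fact that the $j$th Born term has size $k^{-m/2-(j-1)\gamma+o(1)}$ away from the forward direction. The idea behind Theorem \ref{thm:main} is that the noise near a point $x$ acts as a mirror. A wave reflected there acquires a phase of order $1/k$, proportional to the integral of $q$ along a half-line ending at $x$. Correlating the echoes from opposite directions reveals the integrals of $q$ along the lines that meet $U=\{\mu>0\}$. These give $q$ in $U$ modulo a smooth function. The mirror is then known well enough to read off the half-line integrals themselves. They give $q$ in $U$ exactly, and unique continuation gives it everywhere.

The recovery of $\mu$ from one realization goes back to Lassas, P\"aiv\"arinta and Saksman \cite{LPS}, who used point sources and near fields in the plane. The main theorem of \cite{CHL} treats far-field backscattering for $n=m=3$; in other cases only the first Born term is considered there. The closest later results that we know are also three-dimensional. Li, Liu and Ma \cite{LLM} allow an additional random source, under conditions that force $11/4<m<4$. Wang, Xu and Zhao \cite{WXZ} prove stability for $14/5<m<4$. Elastic and polyharmonic waves are studied in \cite{LLW,LLWY}, and \cite{LLWY} points out that the planar far-field problem had not been treated for second order equations. All these works recover statistical parameters and not the realization.

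For deterministic backscattering, generic local uniqueness is proved in \cite{ER,St} and uniqueness under angular control in \cite{RU}. For the recovery of singularities see \cite{Me} and its references. The use of speckle to probe a background medium is familiar in ultrasound imaging; see \cite{GGGM} for a mathematical analysis.

Several of our tools come from elsewhere. Estimating a random potential between square roots of the resolvent is an idea of Bourgain \cite{Bo}; see also \cite{BDH}. Our diagrams are of the kind used by Erd\H os and Yau \cite{EY}, and we combine them with Weinberg's power counting \cite{We}. The renormalization uses the exponential transform of Hairer and Labb\'e \cite{HL}, in the iterated form found in \cite{MZ,MO}. The final unique continuation step is a known property of Riesz potentials, applied to tomography in \cite{IM}. Appendix \ref{app:sharp} is a variant of the geometric bound on cross sections of Enss and Simon \cite{ES}.

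Section \ref{sec:random} describes the random model and Section \ref{sec:direct} the direct problem. Theorem \ref{thm:strength} is proved in Section \ref{sec:strength} and Theorem \ref{thm:main} in Section \ref{sec:potential}. Appendix \ref{app:sharp} treats the critical order, and Appendix \ref{app:gauss} collects the facts on Gaussian variables that we use.

\subsection*{Notation}
We write $\dbar\xi=(2\pi)^{-n}d\xi$, $\jb\xi=(1+|\xi|^2)^{1/2}$ and $\mathrm D=-i\nabla$. The parameter $K$ runs over the powers of two, and $N$ is an arbitrarily large exponent. The relation $F\la G$ means that $F\le C_bK^bG$ for every $b>0$. Constants never depend on $K$ or $\eps$. In almost sure statements they may depend on $\omega$. Outside Appendix \ref{app:sharp} we assume $m>n-3$, so that $\gamma>0$.

\section{Random potential}\label{sec:random}

\subsection{The model and its covariance}

The next definition is that of \cite{CHL}, without their restriction on $m$.

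\begin{definition}\label{def:field}\sl
A real generalized Gaussian field $q$ is microlocally isotropic of order $-m$ if it is almost surely supported in a fixed bounded domain, $\E q$ is smooth, and its covariance operator $C_q$ is a classical pseudodifferential operator of order $-m$ with principal symbol $\mu(x)|\xi|^{-m}$, where $0\le\mu\in C_0^\infty(\R^n)$.
\end{definition}

An example is $q=q_*+\varphi\,(1-\Delta)^{-m/4}\dot W$, where $\dot W$ is white noise and $q_*,\varphi\in C_0^\infty(\R^n;\R)$. Here $\mu=\varphi^2$.

Put $g=q-\E q$, $g_\eps=q_\eps-\E q_\eps$ and $\Gamma_\eps(\nu,\nu')=\E\,\hat g_\eps(\nu)\hat g_\eps(\nu')$, where $\eps=0$ means no mollification. The symbol $c_q$ of $C_q$ has compact support in $x$, and $\Gamma_0(\nu,\sigma-\nu)=\int c_q(x,-\nu)e^{-i\sigma\cdot x}dx$. Moreover,
$|\hat\rho(\eps\nu)|\,|\hat\rho(\eps(\sigma-\nu))-\hat\rho(\eps\nu)|\lesssim|\sigma|/\jb\nu$.
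Integration by parts in $x$ therefore gives, uniformly for $0\le\eps\le1$,
\begin{equation}\label{eq:cov}
\Gamma_\eps(\nu,\sigma-\nu)=\hat\rho(\eps\nu)^2\jb\nu^{-m}\hat\mu(\sigma)+O\big(\jb\nu^{-m-1}\jb\sigma^{-N}\big).
\end{equation}
This is all that we shall use about the covariance.

\subsection{Regularity and renormalized products}

Let $\mathcal C^s=B^s_{\infty,\infty}(\R^n)$. We measure regularity at the scale of the wavelength, by
\[
|f|_s=\|f(\cdot/K)\|_{\mathcal C^s}\simeq\sup_{L\ge K}\,(L/K)^s\|f_{(L)}\|_{L^\infty}.
\]
Here $L$ is dyadic, the $f_{(L)}$ are Littlewood--Paley pieces with spectrum in $|\xi|\le2L$, and $f_{(K)}$ contains all the low frequencies. We set $\delta=K^{-1/2-\gamma}$.

Let $\kappa$ be the fundamental solution of $\Delta$ multiplied by a radial cutoff equal to one near the origin. Then $\Delta\kappa=\delta_0-\phi$ with $\phi\in C_0^\infty$, and $\hat\kappa=(\hat\phi-1)/|\xi|^2$ is a smooth symbol of order $-2$. Put $\kappa_K=K^{n-2}\kappa(K\cdot)$ and $\phi_K=K^n\phi(K\cdot)$. When $m\le n-2$ we shall need
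\[
Y_\eps=\kappa_K*g_\eps,\qquad Z_\eps=c_\eps\mu-|\nabla Y_\eps|^2,\qquad Y'_\eps=\kappa_K*Z_\eps,\qquad Z'_\eps=\nabla Y_\eps\cdot\nabla Y'_\eps .
\]
These functions, as well as $q_\eps$, are supported in a fixed open ball $\mathbb B$ centred at the origin.

\begin{proposition}\label{prop:reg}\sl
{\rm(a)} If $s>(n-m)_+/2$, then $|g|_{-s}\la K^2\delta$ almost surely.

{\rm(b)} Let $m\le n-2$ and $\frac12-\gamma<\alpha<\frac12$. For each $K$, the fields $Z_\eps$ and $Z'_\eps$ converge in probability in $\mathcal C^{-2\alpha}$ and $\mathcal C^{-\alpha}$, respectively. Almost surely, the limits satisfy
\[
|Z|_{-2\alpha}\la K^2\delta^2,\qquad |Z'|_{-\alpha}\la K^2\delta^3 .
\]
\end{proposition}

\begin{proof}
We estimate second moments by Lemma \ref{lem:gauss}(a) and then apply Lemma \ref{lem:gauss}(c). For (a) it suffices to note that $\E|g_{(L)}(x)|^2\lesssim L^{(n-m)_+}\log L$ and $K^{(n-m)_+/2}\le K^2\delta$.

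For (b), put $\beta=n-2-m=1-2\gamma\in[0,1)$ and $\varpi(\nu)=\jb\nu^{-m}(K+|\nu|)^{-2}$. For $L\ge K$,
\begin{equation}\label{eq:varpi}
\sup_\zeta\int_{|\nu-\zeta|\le2L}\varpi(\nu)\,d\nu\lesssim L^\beta\log L,\qquad
\iint_{|\nu+\nu'|\le2L}\varpi(\nu)\varpi(\nu')\,d\nu\,d\nu'\lesssim L^{2\beta}\log^2L .
\end{equation}
In the second integral, the region $|\nu|>4L$ converges because $2\beta<n$.

The mean of $Z_\eps$ has Fourier transform
\[
c_\eps\hat\mu(\sigma)-\int\nu\cdot(\nu-\sigma)\,\hat\kappa_K(\nu)\hat\kappa_K(\nu-\sigma)\,\Gamma_\eps(\nu,\sigma-\nu)\,\dbar\nu .
\]
The factor in front of $\Gamma_\eps$ equals $\jb\nu^{-2}\big(1+O(\jb\sigma^3K/(K+|\nu|))\big)$. By \eqref{eq:cov} and \eqref{eq:counter} the leading terms cancel, and what remains is $\la K^\beta\jb\sigma^{-N}$. The centred part of $Z_\eps$ is a Wick product, controlled by the second bound in \eqref{eq:varpi}. Thus $\E|(Z_\eps)_{(L)}(x)|^2\la L^{2\beta}\log^2L$.

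The field $Z'_\eps$ is a Wick product of degree three plus terms linear in $g_\eps$. By \eqref{eq:varpi}, summed over dyadic values of $K+|\nu_2+\nu_3|$, the Wick product contributes to $\E|(Z'_\eps)_{(L)}(x)|^2$ at most a constant times
\[
\int_{|\nu_1+\nu_2+\nu_3|\le2L}\frac{\varpi(\nu_1)\varpi(\nu_2)\varpi(\nu_3)}{(K+|\nu_2+\nu_3|)^2}\,d\nu\la K^{2\beta-2}L^\beta\log L .
\]
The linear terms come from $\E Z_\eps$ and from contracting the first factor $\nabla Y_\eps$ with a factor of $Z_\eps$. Since $\sup_\nu\int\varpi(\nu')(K+|\nu+\nu'|)^{-1}d\nu'\la K^{\beta-1}$, they have the form
\[
\iint e^{ix\cdot(\nu+\sigma)}F(\nu,\sigma)\hat g_\eps(\nu)\,d\nu\,d\sigma,\qquad |F|\la K^{\beta-1}(K+|\nu|)^{-1}\jb\sigma^{-N},
\]
and so they obey the same bound. Finally $K^\beta=K^2\delta^2$, $K^{3\beta/2-1}=K^2\delta^3$ and $2\alpha>\beta$. This gives the estimates, uniformly in $\eps$. Convergence follows by applying dominated convergence to the same integrals for $Z_\eps-Z_{\eps'}$ and $Z'_\eps-Z'_{\eps'}$.
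\end{proof}

\section{Direct scattering at high frequency}\label{sec:direct}

For small $\lambda$, the far-field pattern of the smooth potential $\lambda q_\eps+\lambda^2c_\eps\mu$ is a power series $\sum_{j\ge1}\lambda^ju^\infty_{j,\eps}$. We call its coefficients the \emph{Born terms}.

\begin{theorem}\label{thm:direct}\sl
For $k\ge2$, each $u^\infty_{j,\eps}$ converges in probability to a limit $u^\infty_j$ as $\eps\to0$. There is an almost surely finite $k_0$ such that, on the event $\{k\ge k_0\}$, the far-field pattern of $q_\eps+c_\eps\mu$ converges in probability to $u^\infty=\sum_ju_j^\infty$. Almost surely, for $k_0\le K\le k<2K$,
\begin{equation}\label{eq:tail}
\Big|u^\infty-\sum_{j\le J}u^\infty_j\Big|\lesssim K^{1-J\gamma/2},
\end{equation}
and each $u^\infty_j$ is Lipschitz in $(k,\theta,\theta')$ with constant $O(K^C)$. If $m>n-2$, then $u^\infty$ is the far-field pattern of the unique $H^1_{\rm loc}$ solution of \eqref{eq:direct}.
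\end{theorem}

The proof needs bounds for the resolvent and for multiplication by the potential.

\subsection{Resolvent estimates}

Fix a real radial $\chi\in C_0^\infty(\R^n)$ equal to one on $2\mathbb B$. Let $\Phi_k$ be the outgoing fundamental solution of $\Delta+k^2$, and put
\[
r_k=\widehat{\chi\Phi_k},\qquad w_k(\xi)=\frac1{(k+|\xi|)\jb{|\xi|-k}} .
\]
If $f$ is supported in $\mathbb B$, then $\Phi_k*f=r_k(\mathrm D)f$ in $\mathbb B$.

\begin{lemma}\label{lem:resolvent}\sl
For $k\ge2$ we have $|r_k|+|\partial_kr_k|\lesssim w_k$, and $r_k(\xi)=(k^2-|\xi|^2)^{-1}+O(|\xi|^{-3})$ when $|\xi|\ge2k$. For fixed $\theta$ and $\eta$,
\begin{equation}\label{eq:eikonal}
\lim_{k\to\infty}2k\,r_k(k\theta+\eta)=-i\int_0^\infty\chi(s\theta)e^{-is\theta\cdot\eta}\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Since $\hat\Phi_k=(k^2-|\xi|^2+i0)^{-1}$, polar coordinates give
\[
r_k(\xi)=\int_{-k}^\infty\frac{F(k+t)\,dt}{(2k+t)(i0-t)},\qquad F(s)=(2\pi)^{-n}\int_{|\zeta|=s}\hat\chi(\xi-\zeta)\,dS(\zeta).
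\]
The function $F$ is $O(\jb{s-|\xi|}^{-N})$, and so are its derivatives for $s\ge1$. Split the integral with a smooth cutoff in $|t|\le1$ that equals one near $0$. The inner part and its $k$-derivative are $O(k^{-1}\jb{k-|\xi|}^{-N})$. The outer part is the convolution of $\hat\chi$ with a function that is $O(w_k)$ together with its $k$-derivative. As $w_k(\xi+\zeta)\lesssim\jb\zeta^2w_k(\xi)$, the first claim follows. The second follows from the same splitting, the mean value theorem and $\int\hat\chi\,\dbar\zeta=1$.

For $\xi=k\theta+\eta$, the value $F(k+t)$ tends to $(2\pi)^{-n}\int_{\theta\cdot\zeta=t}\hat\chi(\eta-\zeta)\,dS(\zeta)$. The bounds on $F$ and $F'$ allow us to pass to the limit, so $2k\,r_k(k\theta+\eta)\to\int\hat\chi(\eta-\zeta)(i0-\theta\cdot\zeta)^{-1}\dbar\zeta$. This is \eqref{eq:eikonal}.
\end{proof}

From now on $k$ is comparable to $K$. To separate the scales below and above $K$, put
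\[
A(\nu)=\min\{\jb\nu,K\}^{-m},\qquad W(\xi)=w_k(\xi)+K^{-2}.
\]
Then
\begin{equation}\label{eq:factor}
\jb\nu^{-m}\simeq\jb{\nu/K}^{-m}A(\nu),\qquad w_k(\xi)\lesssim\jb{\xi/K}^{-2}W(\xi),\qquad W\lesssim K^{-1}.
\end{equation}
A sphere meets a ball of radius $R$ in a set of area $O(R^{n-1})$. Hence
\begin{equation}\label{eq:ball}
\sup_\xi\int_{|\nu|\le R}W(\xi+\nu)\,d\nu\la K^{-1}R^{n-1},\qquad 1\le R\lesssim K .
\end{equation}
Summing over dyadic values of $\jb\nu$, we obtain for every cube $\mathcal Q$ of side $O(K)$
\begin{equation}\label{eq:loop}
\sup_\xi\int_{\mathcal Q}A(\nu)W(\xi+\nu)\,d\nu\la K^{-1+(n-1-m)_+}=K^{1-2\gamma}.
\end{equation}

\subsection{The random multiplication operator}

For $K\le k<2K$, let $X$ and $H$ denote $H^1(\R^n)$ with the norms
\[
\|v\|_X=\|w_k(\mathrm D)^{-1/2}v\|_{L^2},\qquad\|v\|_H=\|(K+|\mathrm D|)v\|_{L^2}.
\]
Let $\Pi$ be the Fourier projection onto $|\xi|\le4K$. We have
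\begin{equation}\label{eq:XH}
\|r_k(\mathrm D)\|_{X^*\to X}\lesssim1,\qquad\|v\|_H\lesssim K^{1/2}\|v\|_X,\qquad\|(1-\Pi)v\|_H\lesssim\|v\|_X .
\end{equation}

\begin{lemma}\label{lem:trace}\sl
Let $f=b_K(\mathrm D)g$, where the $b_K$ are deterministic, smooth, real, even and uniformly bounded. Almost surely, $\|\Pi f\Pi\|_{X\to X^*}\la K^{-\gamma}$ uniformly for $K\le k<2K$.
\end{lemma}

\begin{proof}
Since $w_k\simeq w_{k'}$ for $|k-k'|\le1$, we may assume that $k$ is an integer. The operator $G=w_k(\mathrm D)^{1/2}\Pi f\Pi\,w_k(\mathrm D)^{1/2}$ is self-adjoint and Hilbert--Schmidt, and
\[
\E\|G\|^{2p}\le\E\operatorname{tr}G^{2p}=\int_{|\xi_i|\le4K}\E\prod_{i=1}^{2p}w_k(\xi_i)\hat f(\nu_i)\,\dbar\xi_i,
\]
where $\nu_i=\xi_i-\xi_{i-1}$ and $\xi_0=\xi_{2p}$. Expand the expectation into pairings. For a pairing with pairs $a<b$, use as variables $\xi_0$, the $p$ vectors $\nu_a$, and all but one of the sums $\nu_a+\nu_b$. By \eqref{eq:cov} the integrand decays rapidly in these sums. Bound each $w_k(\xi_b)$ by $K^{-1}$. The difference $\xi_a-\nu_a$ depends only on $\xi_0$, the sums, and the $\nu_{a'}$ with $a'<a$. We can therefore integrate the $\nu_a$ in decreasing order of $a$, using \eqref{eq:loop}. This gives $\E\|G\|^{2p}\la K^{n-2p\gamma}$. As $p$ is arbitrary, Markov's inequality and the Borel--Cantelli lemma finish the proof.
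\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:direct}]
We write the equation with potential $\lambda q_\eps+\lambda^2c_\eps\mu$ as $(\Delta+k^2)v=P_\eps v$, where $v=u$ outside $\mathbb B$. If $m>n-2$, we take $v=u$ and $P_\eps=\lambda q_\eps$. If $m\le n-2$, we set $u=e^{\Psi}v$ with $\Psi=\lambda Y_\eps+\lambda^2Y'_\eps$. A computation gives
\begin{align*}
P_\eps&=-\nabla\cdot(e^{2\Psi}-1)\nabla-k^2(e^{2\Psi}-1)+e^{2\Psi}Q,\\
Q&=\lambda(\E q_\eps+\phi_K*g_\eps)+\lambda^2\phi_K*Z_\eps-2\lambda^3Z'_\eps-\lambda^4|\nabla Y'_\eps|^2 .
\end{align*}

We use three standard estimates \cite[Chapter 2]{BCD}, rescaled by $K$:
\[
|\kappa_K*f|_{s+2}\lesssim K^{-2}|f|_s,\qquad
|f_1f_2|_{-\alpha}\lesssim|f_1|_{1-\alpha}|f_2|_{-\alpha},\qquad
\|f\|_{H\to H^*}\lesssim K^{-2}|f|_{-s}.
\]
The second holds for $0<\alpha<1/2$. The third holds for $s<1$, because $H^1\cdot H^1\subset W^{1,1}\subset B^s_{1,1}$. Together with Proposition \ref{prop:reg} they show that, for fixed $K$, the operator $P_\eps$ converges in probability in $\mathcal L(H^1,H^{-1})$, locally uniformly in $\lambda\in\mathbb C$. The limit $P$ is entire in $\lambda$ and vanishes at $\lambda=0$. Its linear part is $\lambda P_1$, where $P_1=q$ if $m>n-2$, and otherwise
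\[
P_1=-2\nabla\cdot Y\nabla-2k^2Y+\E q+\phi_K*g .
\]
In the latter case $|Y|_{1-\alpha}\la\delta$ and $|Y'|_{2-2\alpha}\la\delta^2$. So in both cases, almost surely and for $|\lambda|\le K^{\gamma/2}$,
\[
\|P_1\|_{H\to H^*}\la\delta,\qquad\|P-\lambda P_1\|_{H\to H^*}\la|\lambda|^2\delta^2 .
\]

By \eqref{eq:XH}, $\|P_1-\Pi P_1\Pi\|_{X\to X^*}\la K^{1/2}\delta=K^{-\gamma}$. The same bound holds for $\Pi P_1\Pi$. Indeed, Lemma \ref{lem:trace} applies to $g$, $K^2Y$ and $\phi_K*g$, the operator $\nabla\Pi$ has norm $O(K)$ on $X$, and $\|\E q\|_{X\to X^*}\lesssim K^{-1}$. We conclude that
\[
\|P\|_{X\to X^*}\la|\lambda|K^{-\gamma}+|\lambda|^2K^{-2\gamma}\lesssim K^{-\gamma/2}.
\]
Hence $Pr_k(\mathrm D)$ has norm at most $1/2$ on $X^*$ for $K\ge k_0(\omega)$ and $|\lambda|\le K^{\gamma/2}$.

Put $e_\theta=\chi e^{ik\theta\cdot x}$, so that $\|e_\theta\|_X\lesssim K^{1/2}$. The Lippmann--Schwinger equation for $v$ is equivalent to $(1-P_\eps r_k(\mathrm D))P_\eps v=P_\eps e_\theta$. Whenever the Neumann series converges in norm, the far-field pattern is therefore
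\begin{equation}\label{eq:neumann}
\sum_{l\ge0}\big\langle(P_\eps r_k(\mathrm D))^lP_\eps e_\theta,e_{-\theta'}\big\rangle .
\end{equation}
Both convergence statements now follow from $P_\eps\to P$. With $P$ in place of $P_\eps$, the sum \eqref{eq:neumann} is holomorphic and $O(K)$ in $|\lambda|\le K^{\gamma/2}$. By Lemma \ref{lem:resolvent}, its first derivatives in $k,\theta,\theta'$ are $O(K^C)$ there. Cauchy's estimates give \eqref{eq:tail} and the Lipschitz bounds. If $m>n-2$, the same Neumann series applied to $P=q$ gives the last assertion.
\end{proof}

\section{Reconstruction of the local strength}\label{sec:strength}

The central estimate of the paper is the following.

\begin{theorem}\label{thm:born}\sl
Almost surely, for every $J\ge0$ and $c>0$,
\[
\Big|u^\infty(k,\theta,\theta')-\sum_{j\le J}u^\infty_j(k,\theta,\theta')\Big|\la K^{-m/2-J\gamma}
\]
uniformly for $k_0\le K\le k<2K$ and $|\theta-\theta'|\ge c$.
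\end{theorem}

We first show that it implies Theorem \ref{thm:strength}.

\subsection{Single scattering}

\begin{proof}[Proof of Theorem \ref{thm:strength}]
Put $\vartheta=\theta'-\theta$. Assume that $|\vartheta|\ge c$, that $\tau$ is bounded and that $K\le T\le2K$. We have $u^\infty_1=\hat q(k\vartheta)=\hat g(k\vartheta)+O(K^{-N})$. By Theorem \ref{thm:born}, $M_T$ agrees, up to an error $\la K^{-\gamma}$, with
\[
\frac1T\int_T^{2T}k^m\,\hat g(k\vartheta)\,\hat g(-(k+\tau)\vartheta)\,dk .
\]
By \eqref{eq:cov}, this has mean $|\vartheta|^{-m}\hat\mu(-\tau\vartheta)+O(K^{-1})$. By Isserlis' formula and \eqref{eq:cov}, its variance is at most
\[
CK^{-2}\int_T^{2T}\!\!\int_T^{2T}\jb{k-k'}^{-N}dk\,dk'\lesssim K^{-1}.
\]
The functions $\hat g$ and $\nabla\hat g$ grow at most polynomially. So Lemma \ref{lem:gauss}(b) applies with parameter $(T,\tau,\theta,\theta')$, and the deviation from $|\vartheta|^{-m}\hat\mu(-\tau\vartheta)$ is almost surely $\la K^{-1/2}$, uniformly. Countably many such parameter sets cover all $\tau\ge0$ and $\theta\neq\theta'$.
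\end{proof}

\subsection{Multiple scattering}

Give the letters $q_\eps$ and $c_\eps\mu$ the degrees one and two. Then $u^\infty_{j,\eps}$ is the sum, over the words $v_1\dots v_l$ of total degree $j$, of
\begin{equation}\label{eq:chain}
\int\hat v_l(\xi_l-\xi_{l-1})\,r_k(\xi_{l-1})\cdots r_k(\xi_1)\,\hat v_1(\xi_1-\xi_0)\,\dbar\xi_1\cdots\dbar\xi_{l-1},
\end{equation}
with $\xi_0=k\theta$ and $\xi_l=k\theta'$. We picture \eqref{eq:chain} as a \emph{chain} of $l$ vertices, with momenta $\xi_i-\xi_{i-1}$, joined by $l-1$ \emph{propagators}, with momenta $\xi_i$. Its \emph{transfer} is $\xi_l-\xi_0$. The complex conjugate of \eqref{eq:chain} has the same form, with opposite momenta and with $\overline{r_k}$ in place of $r_k$; we call it a chain too. We consider only chains whose wave number and transfer both have size comparable to $K$.

We compute the expectation of a product of $p$ Born terms or their conjugates by Isserlis' formula. Each letter $q_\eps$ is either replaced by $\E q_\eps$ or paired with another one. We call $\E q_\eps$ an \emph{insertion of degree one}. A pair of consecutive letters of a chain is grouped with the letter $c_\eps\mu$ in the same position. Their sum is a single vertex, an \emph{insertion of degree two}. With incoming momentum $\xi$ and outgoing momentum $\xi+\sigma$, the two insertions have kernels $\Sigma_1=\widehat{\E q_\eps}(\sigma)$ and
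\[
\Sigma_2(\xi,\sigma)=\int\Gamma_\eps(\nu,\sigma-\nu)\,r_k(\xi+\nu)\,\dbar\nu+c_\eps\hat\mu(\sigma).
\]
The other pairs are called \emph{chords} and carry a factor $\Gamma_\eps$. The expectation thus becomes a finite sum of \emph{diagrams}, in which no chord joins consecutive vertices of a chain.

\begin{lemma}\label{lem:insertion}\sl
For $d=1,2$ we have $|\Sigma_d(\xi,\sigma)|\la K^{1-d\gamma}\jb{\xi/K}\jb\sigma^{-N}$.
\end{lemma}

\begin{proof}
The case $d=1$ is clear since $\gamma\le1$. Let $d=2$. If $m>n-2$, then \eqref{eq:factor}, \eqref{eq:loop} and H\"older's inequality give
\[
\int\jb\nu^{-m}w_k(\xi+\nu)\,d\nu\la K^{1-2\gamma}\sum_{y\in\Z^n}\jb y^{-m}\jb{y+\xi/K}^{-2}\lesssim K^{1-2\gamma},
\]
which suffices. If $m\le n-2$, the same bound with $m+1$ in place of $m$ reads
\begin{equation}\label{eq:lower}
\int\jb\nu^{-m-1}w_k(\xi+\nu)\,d\nu\la K^{-2\gamma}.
\end{equation}
This controls the remainder in \eqref{eq:cov}. The rest of $\Sigma_2$ is
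\[
\hat\mu(\sigma)\int\hat\rho(\eps\nu)^2\jb\nu^{-m}\big(r_k(\xi+\nu)+\jb\nu^{-2}\big)\dbar\nu .
\]
With $\Lambda=4(k+|\xi|)$, Lemma \ref{lem:resolvent} gives
\[
\big|r_k(\xi+\nu)+\jb\nu^{-2}\big|\lesssim\Lambda\jb\nu^{-1}w_k(\xi+\nu)+\mathbf 1_{|\nu|\le\Lambda}\jb\nu^{-2}.
\]
So the integral is $\la\Lambda K^{-2\gamma}+\Lambda^{1-2\gamma}\log\Lambda\la\Lambda K^{-2\gamma}$.
\end{proof}

A diagram is \emph{connected} if its chords connect all its chains. Every diagram is the product of its connected components.

\begin{proposition}\label{prop:diagram}\sl
Let $\mathcal D$ be a connected diagram of total degree $J$, with $p\le4$ chains of transfers $t_1,\dots,t_p$. Then
\[
|\mathcal D|\la\jb{t_1+\dots+t_p}^{-N}\,K^{2-p-\gamma(J-2p+2)}\,\Theta_p,
\]
where $\Theta_p=K^{-(p-1)m}$ for $p\le3$ and $\Theta_4=K^{-2m}\max\{1,K^{-m}\}$. In particular $\mathcal D=O(K^{-N})$ if $p=1$.
\end{proposition}

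\begin{proof}
\emph{Step 1: defects.} We integrate over the momenta of the vertices, whose sum on the $i$th chain is $t_i$. Write the momenta at the ends of a chord $c$ as $\nu_c$ and $\sigma_c-\nu_c$. Call the $\sigma_c$ and the momenta of the insertions the \emph{defects}. They add up to $t_1+\dots+t_p$, and the integrand decays rapidly in each of them. We fix the defects, remove their decaying factors and put $s=1+\max|\sigma|$. Any loss of a fixed power of $s$ is then harmless, and the final integration over the defects yields $\jb{t_1+\dots+t_p}^{-N}$.

\emph{Step 2: a spanning tree.} Suppose $p\ge2$. As $|t_i|\gtrsim K$, each chain is joined to another one by a chord with $\jb{\nu_c}\gtrsim K/s$. Call such chords \emph{large}. They form a graph without isolated points on the set of chains, and hence contain a forest with at least $p/2$ edges. Extend this forest to a spanning tree of $p-1$ chords. After splitting the domain of integration into finitely many parts, we may assume that the tree is fixed. The product of $A(\nu_c)$ over the tree chords is then $O(s^C\Theta_p)$. For $p=1$ the tree is empty.

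The other chords are called \emph{free}. Their momenta determine all the others and serve as coordinates. Up to $O(sK)$, each chord or propagator momentum is a fixed integer linear combination of them.

\emph{Step 3: integration in a cell.} Restrict each free $\nu_c$ to a cube $K(y_c+[0,1)^n)$, $y_c\in\Z^n$, and apply \eqref{eq:factor} and Lemma \ref{lem:insertion}. All the factors $\jb{\cdot/K}$ are constant in this cell up to $O(s^C)$, and we set them aside.

The propagators and the tree chords form a tree on the set of all vertices. Choose a root, and order the vertices so that descendants precede their ancestors. The earlier end of a free chord $c$ is joined to its parent by a propagator, which we \emph{mark}. Different chords mark different propagators. Summing the momenta over this end and its descendants, we see that the momentum of the marked propagator is $\pm\nu_c$ plus a term involving only fixed quantities and free chords that begin earlier.

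Bound $W$ by $CK^{-1}$ on the unmarked propagators. Then integrate the free momenta in reverse order, each against its marked propagator, by \eqref{eq:loop}. If there are $n_c$ chords and $n_i$ insertions, there are $n_c-p+1$ marked and $n_c+n_i-1$ unmarked propagators. The insertions have total degree $J-2n_c$. The result is $\la s^C\Theta_p$ times $K$ to the power
\[
(1-2\gamma)(n_c-p+1)-(n_c+n_i-1)+n_i-\gamma(J-2n_c)=2-p-\gamma(J-2p+2).
\]

\emph{Step 4: the sum over cells.} Give the free chords the momenta $y_c$, and set all defects and all momenta $\xi_0,\xi_l$ equal to zero. This determines momenta $y_c$ for the tree chords as well. It also determines a momentum $z_e$ on each \emph{edge} $e$, by which we mean a stretch of a chain between two consecutive chord ends. The remaining stretches have momentum zero. An edge with $i$ insertions has $i+1$ propagators, so its weight is $\jb{z_e}^{-b_e}$ with $b_e=2+i$. The factors set aside in Step 3 therefore add up to $O(s^C)$ times
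\begin{equation}\label{eq:UV}
\sum_y\prod_c\jb{y_c}^{-m}\prod_e\jb{z_e}^{-b_e}.
\end{equation}
This sum does not depend on $K$, and it is finite by the next lemma.
\end{proof}

\begin{lemma}\label{lem:UV}\sl
If $m>n-3$, the sum \eqref{eq:UV} converges.
\end{lemma}

\begin{proof}
We use the following case of Weinberg's theorem \cite{We}. Let $\ell_i$ be finitely many linear forms on $\R^M$, acting also on $(\R^n)^M$, and let $a_i\in\R$. Then $\prod_i\jb{\ell_i(y)}^{-a_i}$ is integrable, and hence summable over $(\Z^n)^M$, provided that
\begin{equation}\label{eq:weinberg}
\sum_{i:\ \ell_i|_S\ne0}a_i>n\dim S\qquad\text{for every subspace }0\ne S\subset\R^M .
\end{equation}
Here is the proof. Given $y$, choose forms $x_1,\dots,x_M$ successively, with $|x_j(y)|$ smallest among the $\ell_i$ outside the span of $x_1,\dots,x_{j-1}$. This splits the space into finitely many regions. In each of them, a form that first enters the span at step $j$ has size comparable to $|x_j(y)|$. Use the $x_j$ as coordinates and sum over the dyadic values of the ratios $\jb{x_j}/\jb{x_{j-1}}$, with $x_0=0$. The $j$th geometric series converges by \eqref{eq:weinberg} for $S=\{x_1=\dots=x_{j-1}=0\}$.

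To check \eqref{eq:weinberg}, form the multigraph whose nodes are the chords and whose edges are those of Step 4. Every node has degree at most four. A loop contains an insertion, so it has $b_e\ge3$. The family $(z_e)$ is a circulation on this graph, and it determines $y$.

Let $S$ have dimension $d\ge1$. Let $E$ and $F$ be the sets of edges and of chords whose forms do not vanish on $S$. Consider a component of the graph spanned by $E$, with $v$ nodes, $l$ loops and $e$ other edges. Its cycle space has dimension $d_0=e+l-v+1$. Summing over the components, we have
\[
d\le\sum d_0,\qquad d\le|F|\le\sum v .
\]
On a chain that meets the component, the first chord end belonging to it is not preceded by an edge of the component. So some node has degree less than four, and $e\le2v-1$. If $v=1$, then $e=0$ and $l\ge1$. In all cases, therefore,
\[
2e+3l-3d_0=3(v-1)-e\ge0,\qquad 2e+3l-2d_0-v=l+v-2\ge0 .
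\]
Thus $\sum_Eb_e\ge\max\{3d,\,2d+|F|\}$. If $m\ge0$, then $m|F|+\sum_Eb_e\ge(m+3)d>nd$. If $m<0$, then $n=2$ and $m>-1$, and $m|F|+\sum_Eb_e\ge2d+(m+1)|F|>nd$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:born}]
Proposition \ref{prop:diagram} with $p\le2$ gives $\E|u^\infty_{j,\eps}|^2\la K^{-m-2(j-1)\gamma}$, and this passes to the limit $\eps\to0$. By the Lipschitz bound of Theorem \ref{thm:direct} and Lemma \ref{lem:gauss}(b), we get $|u^\infty_j|\la K^{-m/2-(j-1)\gamma}$ almost surely, uniformly in the stated range. Apply this to finitely many $j$, and use \eqref{eq:tail} with a large index for the rest.
\end{proof}

\section{Reconstruction of the potential}\label{sec:potential}

We regard the backscattering data as a function of $\xi=-2k\theta$, and write
\[
B(\xi)=u^\infty(k,\theta,-\theta),\qquad B_j(\xi)=u^\infty_j(k,\theta,-\theta),\qquad F^*(\xi)=\overline{F(-\xi)} .
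\]
We take $B_1=\hat q=\hat q^{\,*}$ on all of $\R^n$, and extend the other functions by zero to small frequencies. Fix a real $\psi\in C_0^\infty((1,2))$ with $\int\psi(t)\,dt/t=1$. For real $f\in C_0^\infty(\R^n)$ and real $h\in C^\infty(\Sph)$, define
\begin{gather*}
a_K(\xi)=\psi(|\xi|/K)\,|\xi|^{m+1-n}\,h(\theta),\\
[F,G]_K=\iint a_K(\xi)\,F(\xi)\,G(\zeta-\xi)\,\hat f(-\zeta)\,d\xi\,\dbar\zeta .
\end{gather*}
If $F$ and $G$ are polynomially bounded, the region $|\zeta|>K/2$ contributes $O(K^{-N})$. So their values at bounded frequencies do not matter as $K\to\infty$. We also introduce the averaged half-line transform
\[
I_hq=\int_{\Sph}h(\theta)\int_0^\infty q(\cdot-s\theta)\,ds\,d\theta=\frac{h(x/|x|)}{|x|^{n-1}}*q .
\]

\begin{proposition}\label{prop:corr}\sl
Given $f$ and $h$, there are deterministic numbers $d_K,d'_K$ such that almost surely
\begin{align}
[B-\hat q,B]_K-d_K&\longrightarrow-2i\,\langle I_hq,\mu f\rangle,\label{eq:half}\\
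[B-B^*,B]_K-d'_K&\longrightarrow-4i\,\langle I_1q,\mu f\rangle\qquad\text{if }h=1.\label{eq:full}
\end{align}
If $m>n-2$, then $d_K=d_K'=0$. In general, up to $o(1)$, these numbers depend on the law of $q$ only through $m$ and $\mu$.
\end{proposition}

Once $m$ and $\mu$ are known, the limit \eqref{eq:full} can be computed from the data. The left side of \eqref{eq:half} still contains the unknown $q$. Before proving the proposition, we show how the two limits combine.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a countable family $\mathcal F$ of real test functions that contains a dense subset of $C_0^\infty(U;\R)$ for every open set $U$. Let $\Omega_q$ be an event of probability one on which Theorems \ref{thm:strength} and \ref{thm:born} hold, and on which Proposition \ref{prop:corr} holds for all $f\in\mathcal F$ and $h\in\{1,\theta_1,\dots,\theta_n\}$.

Suppose that $q(\omega)$ and $\tilde q(\tilde\omega)$ have the same data $B$ at high frequencies, and put $v=q(\omega)-\tilde q(\tilde\omega)$. Since $\hat\mu(0)>0$, Theorem \ref{thm:strength} shows that the mean of $|u^\infty(k,\theta,-\theta)|^2$ over $T\le k\le 2T$ is comparable to $T^{-m}$. Hence $m=\tilde m$, and then $\mu=\tilde\mu$ by \eqref{eq:formula}. Let $U=\{\mu>0\}$.

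By \eqref{eq:full}, $I_1v=0$ in $U$. The operator $I_1$ is a nonzero multiple of $(-\Delta)^{-1/2}$, so $v$ is smooth in $U$ by elliptic regularity.

Let $f\in\mathcal F$ be supported in $U$. Write $v$ as a test function plus a compactly supported distribution vanishing near $\supp f$. This shows that $f\,a_K(\mathrm D)v\to0$ in $C_0^\infty$. Since $B$ is polynomially bounded,
\[
[\hat v,B]_K=\int B(\xi)\,\big(f\,a_K(\mathrm D)v\big)^\wedge(-\xi)\,d\xi\longrightarrow0 .
\]
Subtracting the two versions of \eqref{eq:half}, we now obtain $I_{\theta_j}v=0$ in $U$ for all $j$. But
\[
\sum_j\partial_jI_{\theta_j}v=\nabla\cdot\frac x{|x|^n}*v=|\Sph|\,v .
\]
Hence $v=0$ in $U$.

Finally, the function $\mathcal V(x,t)=\big\langle v,(|x-\cdot|^2+t^2)^{(1-n)/2}\big\rangle$ is harmonic in $\R^{n+1}\setminus(\supp v\times\{0\})$ and even in $t$. On $U\times\{0\}$ it equals $I_1v=0$. It thus has zero Cauchy data there, and by analyticity it vanishes for $t>0$. As $\partial_t\mathcal V$ is a nonzero multiple of the Poisson integral of $v$, we conclude that $v=0$.
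\end{proof}

We turn to Proposition \ref{prop:corr}. Fix an integer $J_0>1/\gamma$. By Theorem \ref{thm:born}, replacing $B$ by $B_1+\dots+B_{J_0}$ changes the brackets by $\la K^{1-J_0\gamma}$, which tends to zero. We have $B-B^*=(B-\hat q)-(B-\hat q)^*$, and $[B_2^*,\hat q]_K=\overline{[B_2,\hat q]_K}$ when $h=1$. It therefore suffices to study $[B_2,\hat q]_K$ and the terms
\begin{equation}\label{eq:higher}
[B_j,B_l]_K,\qquad[B_j^*,B_l]_K,\qquad j+l\ge4 .
\end{equation}
The proposition follows from Lemmas \ref{lem:second} and \ref{lem:higher} below.

\subsection{Second order backscattering}

\begin{lemma}\label{lem:second}\sl
Almost surely, $[B_2,\hat q]_K\to-2i\langle I_hq,\mu f\rangle$.
\end{lemma}

\begin{proof}
For $|\xi|\simeq K$, formula \eqref{eq:chain} and Lemma \ref{lem:insertion} give, in the limit $\eps\to0$,
\[
B_2(\xi)=\int r_k(k\theta+\eta)\,\wick{\hat q(\eta)\hat q(\xi-\eta)}\,\dbar\eta+O(K^{-N}),
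\]
with a deterministic error. The integrand is symmetric under $\eta\mapsto\xi-\eta$, because $r_k$ is even. Multiply by $\hat q(\zeta-\xi)$. The result is a Wick product of three factors plus two equal contractions.

By Lemma \ref{lem:gauss}(a), the contribution of the Wick product to the bracket has second moment at most
\[
CK^{2(m+1-n)}K^{n}K^{-m}\sup_{K\le|\xi|\le2K}\int w_k(k\theta+\eta)^2\jb\eta^{-m}\jb{\xi-\eta}^{-m}d\eta .
\]
By symmetry we may restrict the integral to $|\xi-\eta|\ge|\eta|$, where $\jb{\xi-\eta}\simeq K\jb{\eta/K}$. By \eqref{eq:factor} and \eqref{eq:loop}, it is then $\la K^{-m-2\gamma}\sum_y\jb y^{-4-2m}$. The series converges because $4+2m>n$. So the second moment is $\la K^{2-n-2\gamma}$. This is summable over dyadic $K$, and the contribution tends to zero almost surely.

The contractions contribute $2\int\hat q(\eta)L_K(\eta)\,\dbar\eta$, with the deterministic kernel
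\[
L_K(\eta)=\iint a_K(\xi)\,r_k(k\theta+\eta)\,\Gamma_0(\xi-\eta,\zeta-\xi)\,\hat f(-\zeta)\,d\xi\,\dbar\zeta .
\]
We have $|r_k|\lesssim K^{-1}$ and $\jb{\xi-\eta}^{-m}\lesssim K^{-m}\jb\eta^{|m|}$. With \eqref{eq:cov} this gives $|L_K(\eta)|\lesssim\jb\eta^{-N}$, uniformly in $K$. Recall that $|\xi|=2k$. Rescaling $\xi$ by $K$ and using \eqref{eq:cov} and \eqref{eq:eikonal}, we find
\[
L_K(\eta)\longrightarrow-i\,\widehat{\mu f}(-\eta)\int_{\Sph}h(\theta)\int_0^\infty\chi(s\theta)e^{-is\theta\cdot\eta}\,ds\,d\theta .
\]
Since $\hat q$ is polynomially bounded, dominated convergence applies to each realization. The contractions tend to
\[
-2i\int_{\Sph}h(\theta)\int_0^\infty\chi(s\theta)\,\langle q(\cdot-s\theta),\mu f\rangle\,ds\,d\theta ,
\]
and $\chi(s\theta)=1$ wherever the pairing is nonzero.
\end{proof}

\subsection{Higher order backscattering}

\begin{lemma}\label{lem:higher}\sl
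If $m>n-2$, the terms \eqref{eq:higher} tend to zero almost surely. If $m\le n-2$, each of them is almost surely equal to a deterministic number plus $o(1)$. For two fields with the same $m$ and $\mu$, these numbers differ by $o(1)$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:born}, the terms are $\la K^{1-\gamma(j+l-2)}\le K^{1-2\gamma}$. This settles the case $m>n-2$, in which $\gamma>1/2$.

Let $m\le n-2$. Restrict the bracket to $|\zeta|\le K/2$, so that Proposition \ref{prop:diagram} applies to all chains. The deterministic number will be the mean of the restricted bracket. We compare the means for two fields and then show that the variance is $\la K^{-2\gamma}$, which is summable. The Born terms converge in every $L^p(\Omega)$ as $\eps\to0$, so it suffices to prove bounds uniform in $\eps>0$.

\emph{The mean.} Put $J=j+l\ge4$. Disconnected diagrams are negligible, and a connected one contributes $\la K^{1-\gamma(J-2)}$ to the bracket. An insertion of degree one has size $O(1)$, whereas we allowed it $K^{1-\gamma}$. Diagrams that contain one therefore contribute $\la K^{-\gamma(J-3)}$, which tends to zero.

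In the other diagrams, split each $\Gamma_\eps$, including those inside $\Sigma_2$, according to \eqref{eq:cov}. A remainder term improves the proof of Proposition \ref{prop:diagram} by a factor $K^{-1}$. Inside $\Sigma_2$ this is \eqref{eq:lower}. On a free chord it is \eqref{eq:loop} with $m+1$ in place of $m$. On the tree chord it holds because that chord is large. So these terms tend to zero too. What is left depends on the field only through $m$ and $\mu$. It cancels when we compare two fields, for which we may use the same $\chi$.

\emph{The variance.} We now have two copies of the bracket, the second one conjugated. There are four chains, with transfers $\xi,\ \zeta-\xi$ in the first copy and $-\xi',\ \xi'-\zeta'$ in the second. The total degree is $J=2(j+l)\ge8$. The variance consists of the diagrams with a chord between the copies. Integration against $|a_K(\xi)a_K(\xi')|$ amounts to $O(K^{2m+2})$ times an average over $K\le|\xi|,|\xi'|\le2K$.

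Diagrams with a one-chain component are negligible. If there are two components of two chains each, each has a chain in both copies. Proposition \ref{prop:diagram} then gives rapid decay in $\xi+\xi'$ or in $\xi-\xi'$, up to shifts by $\zeta$ and $\zeta'$. The contribution is
\[
\la K^{2m+2}K^{-n}K^{-2m-\gamma(J-4)}\le K^{-4\gamma}.
\]
A connected diagram contributes
\begin{equation}\label{eq:four}
\la K^{2m+2}K^{-2-\gamma(J-6)}\Theta_4\le K^{-2\gamma}\max\{1,K^{-m}\}.
\end{equation}
This completes the proof when $m\ge0$.

\emph{The case $n=2$, $-1<m<0$.} We must gain a factor $K^m$ in \eqref{eq:four}. Here $1-2\gamma=-m$. So Step 3 of Proposition \ref{prop:diagram} gives the same result if we fix any spanning tree, bound every $A$ by $K^{-m}$, and integrate the marked propagators by \eqref{eq:ball}.

Fix $\zeta,\zeta'$, the defects and the cell, and enlarge $s$ to exceed $|\zeta|+|\zeta'|$. We suppress powers of $s$. In particular, we may take the wave numbers in $W$ to be $|\xi|/2$ throughout the first copy and $|\xi'|/2$ throughout the second. Use as coordinates $\xi$, $\xi'$ and the momenta $\eta_i$ of the marked propagators. The change of variables is triangular with Jacobian one, and each $\eta_i$ ranges in a fixed ball of radius $O(sK)$. The measure
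\[
K^{-4}\,d\xi\,d\xi'\prod_iW(\eta_i)\,d\eta_i
\]
is a product $\mathfrak m_1\otimes\mathfrak m_2$ over the two copies, and each factor has mass $\la1$. Up to $O(s)$, every momentum is a fixed linear combination of the coordinates.

Suppose first that each propagator involves only coordinates of its own copy. Then the same holds for each vertex. The two ends of a chord have opposite momenta up to $O(s)$, so a chord between the copies has momentum $O(s)$. Its factor $A$ is then $O(s^C)$ instead of $K^{-m}$, which is the required gain.

Otherwise some unmarked propagator, say in the first copy, has momentum $\xi_*+\Xi$. Here $\Xi$ is a nontrivial combination of the coordinates of the second copy, and $\xi_*$ does not depend on them. We claim that
\begin{equation}\label{eq:gain}
\int W(\xi_*+\Xi)\,d\mathfrak m_2\la K^{-2}.
\end{equation}
Compared with $W\lesssim K^{-1}$, this gains $K^{-1}\le K^m$.

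In the region where some $\eta_i$ occurring in $\Xi$ has $|\eta_i|>4K$, we have $W(\eta_i)\lesssim K^{-2}$. Integrating first in that variable and using \eqref{eq:ball} gives the desired bound there. In the remaining region, integrate out the $\eta_i$ that do not occur in $\Xi$. Let $\mathfrak m'$ be the measure $K^{-2}d\xi'\prod W(\eta_i)\,d\eta_i$ in the other variables, on the enlarged domain $K/2\le|\xi'|\le2K$, $|\eta_i|\le4K$.

Identify $\R^2$ with $\mathbb C$. Multiplying $\xi'$ and these $\eta_i$ by a common $z$ with $1\le|z|\le2$ changes the density by a bounded factor, because the wave number $|\xi'|/2$ is dilated as well. So the integral is at most $C\int W(\xi_*+z\Xi)\,d\mathfrak m'$ for each such $z$. Averaging over $z$ and using \eqref{eq:ball}, we bound it by
\[
\la K^{-1}\int\jb\Xi^{-1}d\mathfrak m' .
\]
If some $\eta_i$ occurs in $\Xi$, the last integral is $\la K^{-1}$, by \eqref{eq:loop} with $m=1$ applied in that variable. If none does, then $|\Xi|\gtrsim K$ and the same bound holds. This proves \eqref{eq:gain} and the lemma.
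\end{proof}

\appendix

\section{The critical order}\label{app:sharp}

The next bound, of the type found in \cite{ES}, does not depend on the size of the potential.

\begin{proposition}\label{prop:sharp}\sl
For every $R>0$ there is $C_R$ such that the far-field pattern of every real $V\in C_0^\infty(\{|x|<R\})$ satisfies, for all $\theta$ and all $T\ge1$,
\begin{equation}\label{eq:cross}
\frac1T\int_T^{2T}\int_{\Sph}k^{n-3}\,|u^\infty(k,\theta,\theta')|^2\,d\theta'\,dk\le C_R .
\end{equation}
\end{proposition}

\begin{proof}
Let $\chi\in C_0^\infty$ equal one on $|x|\le R$, and write $u=(1-\chi)e^{ik\theta\cdot x}+v$. Then $v=u_{\rm sc}$ near infinity, and
\[
v=(-\Delta+V-k^2-i0)^{-1}F_k,\qquad F_k=-(\Delta\chi+2ik\theta\cdot\nabla\chi)e^{ik\theta\cdot x}.
\]
Consider the nonnegative quadratic form $\mathcal E_k(F)=\operatorname{Im}\int\overline F\,(-\Delta+V-k^2-i0)^{-1}F\,dx$. Green's formula and Stone's formula give, with $c>0$ depending only on $n$,
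\[
\mathcal E_k(F_k)=c\,k^{n-2}\int_{\Sph}|u^\infty(k,\theta,\theta')|^2d\theta',\qquad\int_0^\infty\mathcal E_k(F)\,2k\,dk\le\pi\|F\|_{L^2}^2 .
\]
For $1\le l\le k\le l+1$ we have $\mathcal E_k(F_k)\le2\mathcal E_k(F_l)+2\int_l^{l+1}\mathcal E_k(\partial_tF_t)\,dt$. The $L^2$ norms of $F_l$ and $\partial_tF_t$ are $O(l)$, independently of $V$. Hence $\int_l^{l+1}\mathcal E_k(F_k)\,dk\lesssim l$. Summing over $l$ gives \eqref{eq:cross}.
\end{proof}

Suppose now that, for large $k$, the function $u^\infty(\cdot,\theta,\cdot)$ is an almost everywhere limit of such far-field patterns, with $R$ fixed. By Fatou's lemma it satisfies \eqref{eq:cross} for large $T$. If $m\le n-3$ and \eqref{eq:formula} holds with $\tau=0$, a second use of Fatou's lemma gives
\[
\int\mu\,dx\int_{\Sph}|\theta-\theta'|^{-m}d\theta'\le C_R\lim_{T\to\infty}T^{m-n+3}.
\]
This forces $\mu\equiv0$ when $m<n-3$, and it bounds $\int\mu$ in terms of $n$ and $R$ when $m=n-3$.

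\section{Polynomials of a Gaussian field}\label{app:gauss}

By a \emph{polynomial} we mean an element of a finite sum of Wiener chaoses of $g$. On polynomials of bounded degree all $L^p(\Omega)$ norms, $p<\infty$, are equivalent, and convergence in probability implies convergence in each of them. For these facts, Isserlis' formula and Wick products, see \cite[Chapters 1, 3, 5, 6]{Ja}. A Wick product of factors $\hat q$ is defined by expanding $q=\E q+g$ and Wick ordering the factors $\hat g$.

\begin{lemma}\label{lem:gauss}\sl
{\rm(a)} Uniformly for $0\le\eps\le1$, and also with $g_\eps$ in place of $q_\eps$,
\[
\E\Big|\int F(\nu_1,\dots,\nu_l)\,\wick{\hat q_\eps(\nu_1)\cdots\hat q_\eps(\nu_l)}\,d\nu\Big|^2\lesssim\int|F|^2\prod_i\jb{\nu_i}^{-m}d\nu .
\]
The integral on the left is defined by density whenever the right side is finite.

{\rm(b)} Let $F_K(t)$ be polynomials of bounded degree, indexed by a subset of $\R^d$ of diameter $O(K)$, with $\sup_t\E|F_K(t)|^2\la K^{2b}$. Suppose that, almost surely, $F_K$ has Lipschitz constant $O(K^C)$ for large $K$. Then $\sup_t|F_K(t)|\la K^b$ almost surely.

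{\rm(c)} Let $f=f_K$ be random distributions supported in a fixed ball, whose values on test functions are polynomials of bounded degree. Suppose that $\sup_x\E|f_{(L)}(x)|^2\le b_K^2(L/K)^{2s'}$ for all dyadic $L\ge K$. If $s>s'$, then $\E|f|_{-s}^2\la b_K^2$, and $|f|_{-s}\la b_K$ almost surely.
\end{lemma}

\begin{proof}
(a) The factors $\widehat{\E q_\eps}$ are removed by the Cauchy--Schwarz inequality. For centred factors, the second moment is a sum over pairings between the two copies of the product. By \eqref{eq:cov} and Schur's test, $\jb\nu^{m/2}\Gamma_\eps(\nu,-\nu')\jb{\nu'}^{m/2}$ is the kernel of a bounded operator on $L^2$. So are its tensor powers.

(b) For a fixed integer $M$, take a $K^{-M}$-net of the index set. It has polynomially many points. Markov's inequality with a high moment and the Borel--Cantelli lemma give the bound on the net, almost surely for all $M$. For large $M$ the Lipschitz estimate extends it to the whole set.

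(c) The weighted Bernstein inequality gives $\|\jb x^{-1}f_{(L)}\|_{L^\infty}\lesssim L^{n/p}\|\jb x^{-1}f_{(L)}\|_{L^p}$. For $p>n$, the right side has $L^p(\Omega)$ norm $O(L^{n/p}b_K(L/K)^{s'})$. Multiply by $(L/K)^{-s}$, take $p$ large and sum over $L$. The weight can be dropped from the resulting norm because $f$ is supported in a fixed ball. The almost sure bound follows from Chebyshev's inequality, as $K$ is dyadic.
\end{proof}

\end{document}
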